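\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\af}{\mathbb A_f}
\newcommand{\rr}{\hat{\Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\hh}{\mathcal H}
\newcommand{\HH}{\mathfrak H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
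\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Whittaker models and KMS-states]{Whittaker models and the KMS-states of the finite part of the Connes-Marcolli C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all KMS-states, at every real inverse temperature $\beta$, on the reduced Hecke C$^*$-algebra of the orientation preserving affine groups of the rational and integer $n\times n$ matrices. For $n=2$ this is the finite part of the Connes-Marcolli algebra. Laca, Larsen and Neshveyev classified those of its KMS-states that are regular at every prime, and conjectured that there are no others for $\beta\ne0,1$. The conjecture is false: nonregular states exist for every $\beta>0$. The extremal states are Euler products of Gibbs states on degenerate Whittaker models, and are parametrized by a partition of $n$ and an oriented $p$-adic flag at each prime. We compute their partition functions and their stabilizers in the symmetry group, and decide which have type I and which have type III.
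\end{abstract}

\maketitle

\section*{Introduction}

Let $n\ge1$, and consider the Hecke pair
$$
(P,P_0)=\left(\begin{pmatrix}1&\Mat_n(\Q)\\0&\GL_n^+(\Q)\end{pmatrix},
\begin{pmatrix}1&\Mat_n(\Z)\\0&\SL_n(\Z)\end{pmatrix}\right).
$$
Its reduced Hecke C$^*$-algebra $A=C^*_r(P,P_0)$ carries the dynamics $\sigma_t(f)(g)=\det(g)^{it}f(g)$ and a commuting action of $\rr^*=\prod_p\Z_p^*$. For $n=1$ this is the system of Bost and Connes~\cite{BC}. For $n=2$ it is the finite part of the $\GL_2$-system of Connes and Marcolli~\cite{CM}, studied by Laca, Larsen and Neshveyev in~\cite{LLN}.

The algebra $A$ contains $C(\SL_n(\rr)\backslash\Mat_n(\rr))$, so a state $\varphi$ defines an $\SL_n(\rr)$-invariant measure $\mu_\varphi$ on $\Mat_n(\rr)$. The state is called \emph{regular at $p$} if $\det(m_p)\ne0$ for $\mu_\varphi$-almost all $m$. The main theorem of \cite{LLN}, Theorem~4.6, describes the KMS$_\beta$-states for $n=2$ that are regular at every prime. There are none for $\beta\le1$, there is one for $1<\beta\le2$, and for $\beta>2$ the extremal ones form a free orbit of $\rr^*$. Nonregular states were known at $\beta=0,1$, and \cite[Remark~4.7(ii)]{LLN} conjectures that they occur at no other temperature.

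For the full Connes-Marcolli system regularity is indeed automatic when $\beta\ne0,1$, see~\cite{LLN2}, and Shen~\cite{Shen} has extended that analysis to $\GL_n$. There the archimedean component makes the group action essentially free, which reduces the problem to one about measures. For \'etale groupoids the contribution of isotropy is also understood, by work of Neshveyev~\cite{Nes2} and Christensen~\cite{Chr}. These results do not cover $A$, which is a corner in a crossed product by a nondiscrete group. As far as we know, the theorem of \cite{LLN} has remained the best result on the classification of its KMS-states.

In this paper we classify the KMS$_\beta$-states on $A$ for all $n$ and all $\beta\in\R$, with no regularity assumption. To specify an extremal state for $\beta>0$ one chooses, at each prime $p$, a partition $\lambda$ of $n$ and an oriented flag of subspaces of $\Q_p^n$ of codimensions $\lambda_1,\lambda_2,\dots$. The local partition function is
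$$
\prod_{s\in\lambda}\bigl(1-p^{a(s)-\beta b(s)}\bigr)^{-1},
$$
where $s$ runs through the boxes of $\lambda$, $a(s)$ is the arm length and $b(s)$ is the leg length plus one. The partition is allowed exactly when $\beta>\max_s a(s)/b(s)$. The regular states are those with $\lambda=(n)$ at every prime. Since $(1,\dots,1)$ is allowed for every $\beta>0$, the conjecture fails at every positive temperature to which it refers. For instance, if $n=2$ and $0<\beta<1$, where no KMS-states were expected, the extremal ones are parametrized by $\prod_p\mathbb P^1(\Q_p)$ and have type III$_1$. For $n\ge3$ there are phase transitions at nonintegral values of $\beta$.

Several of our tools have well-known origins. The reduction to one prime at a time follows \cite{LLN}. The local representations are degenerate Whittaker models, cf.~\cite{GGS}, and we find them by iterating Mackey's method, as in the analysis of the mirabolic group by Gelfand and Kazhdan and by Bernstein and Zelevinsky~\cite{BZ}. Products of the same form as our partition function occur in the generating series of hyperquot schemes~\cite{Chen,MR}. The proof of type III$_1$ uses the pairing of primes from \cite{Bla,BoZa,Nes}.

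The paper is arranged as follows. In Section~\ref{s1} we realize $A$ by matrices indexed by lattices, and decompose all spectral subspaces of the symmetry group into tensor products. In Section~\ref{s2} we solve the problem at a single prime. In Section~\ref{s3} we assemble the local states and prove the classification, Theorem~\ref{main}. Section~\ref{s4} deals with the types of the states and with the resulting phase diagram; the case $n=2$ is written out in Corollary~\ref{two}.

\section{The Hecke algebra and its symmetries}\label{s1}

\subsection{Matrices indexed by lattices}
Denote by $\LL$ the set of lattices $\Lambda\subset\Q^{2n}$ with $\Lambda\cap(\Q^n\oplus0)=\Z^n\oplus0$. Put $\Lambda_0=\Z^{2n}$ and
$$
N(\Lambda)=[\Lambda:\Lambda\cap\Lambda_0]/[\Lambda_0:\Lambda\cap\Lambda_0].
$$
The standard basis of $\Z^n\oplus0$ extends to a positively oriented basis of any $\Lambda\in\LL$. So $P$ acts transitively on $\LL$, and $P_0g\mapsto g^{-1}\Lambda_0$ identifies $P_0\backslash P$ with $\LL$. In the regular representation, an element $f$ of the Hecke algebra $\A=\hh(P,P_0)$ becomes the operator on $\ell^2(\LL)$ with matrix $f(g^{-1}\Lambda_0,h^{-1}\Lambda_0)=f(gh^{-1})$. Thus $\A$ is the $*$-algebra of $P$-invariant matrices with finitely supported rows, $A$ is its norm closure, and
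\begin{equation}\label{dyn}
\sigma_t(f)(\Lambda,\Lambda')=\bigl(N(\Lambda)/N(\Lambda')\bigr)^{it}f(\Lambda,\Lambda').
\end{equation}

For a prime $p$ put
$$
G_p=\begin{pmatrix}1&\Mat_n(\Q_p)\\0&\GL_n(\Q_p)\end{pmatrix},\qquad K_p=G_p\cap\GL_{2n}(\Z_p).
$$
Then $\LL_p=G_p/K_p$ is the analogous set of $\Z_p$-lattices in $\Q_p^{2n}$. We use the symbols $\Lambda_0$, $N$ and $\sigma$ for $\LL_p$ as well, and write $N(\Lambda)=p^{\deg\Lambda}$. Let $G$ be the restricted product of the groups $G_p$, and let $K=\prod_pK_p$. Passing to closures identifies $\LL$ with the restricted product $G/K$ of the sets $\LL_p$, so that
$$
\ell^2(\LL)=\bigotimes_p(\ell^2(\LL_p),\delta_{\Lambda_0}).
$$

Let $\af$ be the ring of finite adeles, and let $\omega\colon G\to\rr^*$ be the determinant followed by the projection $\af^*=\Q_+^*\times\rr^*\to\rr^*$. By strong approximation for $\SL_n$, the group $P$ is dense in $\bar P=\ker\omega$, cf.~\cite[Section~2.2]{LLN}. Since stabilizers of lattices are open, the elements of $\A$ are $\bar P$-invariant. Hence
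$$
\alpha_{\omega(g)}(f)(\Lambda,\Lambda')=f(g^{-1}\Lambda,g^{-1}\Lambda'),\qquad g\in G,
$$
defines an action $\alpha$ of $\rr^*$ on $A$ that commutes with $\sigma$. For $n=2$ it is the action of \cite[Section~3.1]{LLN}.

\subsection{Tensor product decomposition of the spectral subspaces}
Let $(G',K')$ be one of the pairs $(G,K)$, $(\bar P,\bar P\cap K)$, $(G_p,K_p)$, and let $\eta$ be a unitary character of $G'$. Denote by $\hh_\eta(G',K')$ the space of matrices on $G'/K'$ that have finitely supported rows and satisfy
$$
f(g\Lambda,g\Lambda')=\eta(g)f(\Lambda,\Lambda')\quad\text{for } g\in G'.
$$
Such a matrix has bounded entries, and boundedly many nonzero ones in each row and column, so it is a bounded operator. The formula $\dot f(g)=f(\Lambda_0,g\Lambda_0)$ identifies $\hh_\eta(G',K')$ with the space of compactly supported functions on $G'$ such that
\begin{equation}\label{dot}
\dot f(kgk')=\eta(k)\dot f(g)\quad\text{for } k,k'\in K'.
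\end{equation}

Let $\Theta$ be the character group of $\rr^*$. For $\chi\in\Theta$ let $\chi_p$ be the restriction of $\chi\circ\omega$ to $G_p$, and put
$$
\A_\chi=\hh_{\chi\circ\omega}(G,K),\qquad \A_{p,\chi}=\hh_{\chi_p}(G_p,K_p).
$$
The closure of $\A_{p,1}$ is the reduced Hecke C$^*$-algebra $B_p=C^*_r(G_p,K_p)$.

If $p$ does not divide the conductor of $\chi$, we write $\chi(p)$ for the value at $p$ of the associated primitive Dirichlet character. Then $\chi_p(g)=\chi(p)^{-\ord_p\det g}$. Therefore the diagonal matrix $D_{p,\chi}$ with entries $\chi(p)^{\deg\Lambda}$ belongs to $\A_{p,\chi}$; it corresponds to the characteristic function of $K_p$. By an \emph{elementary tensor} in $\A_\chi$ we mean an operator $\otimes_pf_p$ with $f_p\in\A_{p,\chi}$ for all $p$ and $f_p=D_{p,\chi}$ for all but finitely many $p$.

\begin{lemma}\label{tensor}
We have $\A=\bigoplus_{\chi\in\Theta}\A_\chi$, and $\A_\chi$ is spanned by its elementary tensors. In particular, $\alpha$ is continuous and its fixed point algebra is $B=\bigotimes_pB_p$.
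\end{lemma}

For $n=2$ the description of $B$ is \cite[Theorem~3.2]{LLN}.

\begin{proof}
An element $f\in\A$ is determined by the row $f(\Lambda_0,\cdot)$. The elements of $K$ that fix each lattice in the support of this row form an open subgroup. Its image in $\rr^*$ is open and fixes $f$. So $f$ is a finite sum of eigenvectors of $\alpha$, and by definition $\A_\chi$ is the eigenspace on which $\alpha_r=\overline{\chi(r)}$.

The space $\A_\chi$ is spanned by elements $f$ such that $\dot f$ is supported on one double coset $KgK$ and $\dot f(g)=1$. We may assume that $g_p=1$ for almost all $p$. By \eqref{dot}, $\chi\circ\omega$ is trivial on $K\cap gKg^{-1}$. Hence for each $p$ the formula $\dot f_p(kg_pk')=\chi_p(k)$ defines a function supported on $K_pg_pK_p$, and $f=\otimes_pf_p$.
\end{proof}

Let $F$ be a finite set of primes. Denote by $\A_F$ the span of the elementary tensors, in all the spaces $\A_\chi$, such that the prime divisors of the conductor of $\chi$ lie in $F$ and $f_p=D_{p,\chi}$ for every $p\notin F$. The spaces $\A_F$ are unital $*$-subalgebras, they are invariant under $\sigma$ and $\alpha$, and they increase to $\A$. The closure $A_F$ of $\A_F$ has fixed point algebra $\bigotimes_{p\in F}B_p$.

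\subsection{Induced representations}\label{induced}
Keep the pair $(G',K')$. Let $\Delta$ be the modular function of $G'$, and give $K'$ left Haar measure one, so that its characteristic function $e$ is a projection. Recall from \cite[Section~2.1]{LLN} that $f\mapsto\Delta^{-1/2}\dot f$ extends to an isomorphism of $C^*_r(G',K')$ onto $eC^*_r(G')e$.

Let $U\subset G'$ be a closed nilpotent subgroup, with Haar measure normalized on $U\cap K'$, and let $\psi$ be a unitary character of $U$. Since $U$ is unimodular, the left Haar measure of $G'$ has a quotient measure on $U\backslash G'$. We realize $\Pi=\Ind_U^{G'}\psi$ on the functions with $\xi(ug)=\psi(u)\xi(g)$ that are square integrable for this measure, by
$$
(\Pi(h)\xi)(g)=\Delta(h)^{1/2}\xi(gh).
$$
The space $\HH$ of $K'$-fixed vectors consists of the functions on lattices such that
\begin{equation}\label{space}
\xi(u\Lambda)=\psi(u)\xi(\Lambda),\qquad
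\|\xi\|^2=\sum_{\Lambda\in U\backslash G'/K'}\frac{|\xi(\Lambda)|^2}{\operatorname{vol}(U_\Lambda)}<\infty,
\end{equation}
where $U_\Lambda$ is the stabilizer of $\Lambda$ in $U$.

Suppose that $\eta$ is trivial on $U$. For $f\in\hh_\eta(G',K')$ let $\pi(f)\xi$ be the product of the matrix $f$ and the column $\xi\in\HH$. Then $(\pi(f)\xi)(g)=\eta(g)\int\dot f(h)\xi(gh)\,dh$, that is,
\begin{equation}\label{pif}
\pi(f)=M_\eta\,\Pi(\Delta^{-1/2}\dot f)|_{\HH},
\end{equation}
where $M_\eta$ is the unitary operator of multiplication by $\eta$. So $\pi(f)$ is a bounded operator on $\HH$, and clearly $\pi$ respects products of matrices. As $U$ is amenable, $\Pi$ is weakly contained in the regular representation. Thus for $\eta=1$ formula \eqref{pif} shows that $\pi$ extends to a $*$-representation of the reduced algebra $C^*_r(G',K')$.

\section{The system at one prime}\label{s2}

In this section we fix a prime $p$ and a character $\psi_p$ of $\Q_p$ with kernel $\Z_p$.

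\subsection{Flags and Whittaker models}
To argue by induction we consider, for $\lambda_0\ge1$ and $m\ge0$, the group
$$
G(\lambda_0,m)=\begin{pmatrix}1&\Mat_{\lambda_0\times m}(\Q_p)\\0&\GL_m(\Q_p)\end{pmatrix},
$$
so that $G_p=G(n,n)$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_l>0)$ be a partition of $m$, and put $V_i=\Q_p^{\lambda_i}$ for $0\le i\le l$. A \emph{chain of shape $\lambda$} is a sequence $y=(y_1,\dots,y_l)$ of surjective linear maps $y_i\colon V_{i-1}\to V_i$. Its \emph{flag} is the sequence of subspaces
$$
W_1\subset\dots\subset W_l\subset V_0,\qquad W_i=\ker(y_i\cdots y_1),\qquad\operatorname{codim}W_i=\lambda_i,
$$
in which repetitions are allowed. Block diagonal matrices $k=(k_0,\dots,k_l)$, $k_i\in\GL(V_i)$, act on chains by $(ky)_i=k_iy_ik_{i-1}^{-1}$. Two chains have the same flag if and only if they differ by such a matrix with $k_0=1$.

Let $U_p(\lambda)\subset G(\lambda_0,m)$ be the group of block upper unitriangular matrices for the decomposition $V_0\oplus\dots\oplus V_l$. A chain defines a character of this group and an induced representation,
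$$
\psi_y(u)=\psi_p\Bigl(\sum_{i=1}^l\Tr(u_{i-1,i}\,y_i)\Bigr),\qquad
\Pi_y=\Ind_{U_p(\lambda)}^{G(\lambda_0,m)}\psi_y.
$$
Note that
\begin{equation}\label{conj}
\psi_y(k^{-1}uk)=\psi_{ky}(u).
\end{equation}

\begin{proposition}\label{mackey}
The representations $\Pi_y$ are irreducible, and two of them are equivalent if and only if the chains have the same flag. If $\Pi$ is a factor representation of $G(\lambda_0,m)$ on a separable Hilbert space and $\Pi\otimes|\det|_p^{it}\cong\Pi$ for all $t\in\R$, then $\Pi$ is a multiple of some~$\Pi_y$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$ the group is trivial and the only chain is the empty one. Let $m>0$. Identify the dual of the abelian normal subgroup $T=\Mat_{\lambda_0\times m}(\Q_p)$ with $\Mat_{m\times\lambda_0}(\Q_p)$ by $\psi^z(v)=\psi_p(\Tr(vz))$. The group $\GL_m(\Q_p)$ acts on the dual by left multiplication. An orbit consists of all matrices with a given kernel, so it is locally closed.

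Mackey's theorem \cite[Section~8]{Mac} therefore gives the following. The spectral measure of the restriction to $T$ of a factor representation is carried by one orbit. If $S_z\subset\GL_m(\Q_p)$ is the stabilizer of $z$, then
$$
\tau\mapsto\Ind_{T\rtimes S_z}^{G(\lambda_0,m)}(\psi^z\otimes\tau)
$$
is a bijection from the equivalence classes of factor representations of $S_z$ onto the classes of factor representations carried by the orbit of $z$, and it preserves commutants. This map commutes with twisting by $|\det|_p^{it}$. So $\Pi$ is invariant under these twists if and only if the corresponding $\tau$ is.

If $z=0$, then $S_z=\GL_m(\Q_p)$, and $\tau$ maps the central element $p\cdot 1$ to a scalar. Twisting multiplies this scalar by $p^{-imt}$, so $\tau$ is not invariant.

Any other orbit contains a matrix $z=\binom{y_1}{0}$ with $y_1\colon V_0\to\Q_p^{\lambda_1}$ surjective and $\lambda_1\ge1$. Then $S_z=G(\lambda_1,m-\lambda_1)$. By the induction hypothesis, an invariant $\tau$ is a multiple of $\Pi_{(y_2,\dots,y_l)}$ for a chain starting at $\Q_p^{\lambda_1}$. By induction in stages, the representation that corresponds to $\Pi_{(y_2,\dots,y_l)}$ is $\Pi_{(y_1,\dots,y_l)}$. This proves irreducibility and the last assertion.

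Chains with the same flag give equivalent representations by \eqref{conj}. Conversely, if $\Pi_y\cong\Pi_{y'}$, then the orbits agree, so $\ker y_1=\ker y_1'$. Replacing $y'$ by a chain with the same flag, we may assume that $y_1=y_1'$. Then $\Pi_{(y_2,\dots)}\cong\Pi_{(y_2',\dots)}$, so these shorter chains have the same flag. Taking preimages under $y_1$ finishes the proof.
\end{proof}

We return to $G_p$. Call a chain \emph{integral} if $y_i\Z_p^{\lambda_{i-1}}=\Z_p^{\lambda_i}$ for all $i$. Every flag comes from an integral chain, which is unique up to the free action of $K_p(\lambda)=\prod_{i\ge1}\GL_{\lambda_i}(\Z_p)\subset K_p$. So the quotient of the compact space of integral chains of shape $\lambda$ by $K_p(\lambda)$ is the space $X_p(\lambda)$ of flags in $\Q_p^n$ with codimensions $\lambda_1,\dots,\lambda_l$.

Let $Y_p(\lambda)$ be the quotient of the same space by the subgroup of matrices of determinant one in $K_p(\lambda)$. We call its points \emph{oriented flags}. The group $\Z_p^*$ acts freely on $Y_p(\lambda)$, with quotient $X_p(\lambda)$.

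For an integral chain $y$, Section~\ref{induced} provides a Hilbert space $\HH_y$ and operators $\pi_y(f)$ on it, for $f\in\A_{p,\chi}$. Since $\psi_y$ is trivial on $U_p(\lambda)\cap K_p$, there is a unit vector $\Omega_p\in\HH_y$ supported on the orbit of $\Lambda_0$, with $\Omega_p(\Lambda_0)=1$. In particular $\HH_y\ne0$. By Proposition~\ref{mackey}, the representations $\pi_y$ of $B_p$ are therefore irreducible, and inequivalent for different flags. If $H_y$ denotes multiplication by $\log N(\Lambda)$ on $\HH_y$, then \eqref{dyn} gives
$$
\pi_y(\sigma_t(f))=e^{itH_y}\pi_y(f)e^{-itH_y}.
$$

\subsection{The partition function}
For a box $s=(i,j)$ of $\lambda$, where $1\le j\le\lambda_i$, put
$$
a(s)=\lambda_i-j,\qquad b(s)=\#\{i'\ge i\mid\lambda_{i'}\ge j\}.
$$
Define
$$
Z_{p,\lambda}(t)=\prod_{s\in\lambda}\bigl(1-p^{a(s)}t^{b(s)}\bigr)^{-1},\qquad
\beta_\lambda=\max_{s\in\lambda}\frac{a(s)}{b(s)}.
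$$

\begin{proposition}\label{hook}
Let $y$ be an integral chain of shape $\lambda$. Then $H_y$ is diagonalizable with eigenvalues $j\log p$, $j\ge0$, and the multiplicity of $j\log p$ is the coefficient of $t^j$ in $Z_{p,\lambda}(t)$. In particular, $\Tr(e^{-\beta H_y})$ is finite if and only if $\beta>\beta_\lambda$, and then it equals $Z_{p,\lambda}(p^{-\beta})$.
\end{proposition}

\begin{proof}
For $\Lambda\in\LL_p$ let $L_i$ be the projection to $V_i$ of $\Lambda\cap(V_0\oplus\dots\oplus V_i)$. These lattices depend only on the $U_p(\lambda)$-orbit of $\Lambda$, and $L_0=\Z_p^n$. Lifting bases of the $L_i$ to these intersections gives an element of $U_p(\lambda)$ that maps $L_0\oplus\dots\oplus L_l$ onto $\Lambda$. Thus every orbit contains exactly one such direct sum.

The stabilizer of the direct sum consists of the matrices $u$ with $u_{ij}L_j\subset L_i$. The character $\psi_y$ is trivial on it if and only if
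\begin{equation}\label{dominant}
y_iL_{i-1}\subset L_i\quad\text{for } i=1,\dots,l.
\end{equation}
By \eqref{space}, $\HH_y$ has an orthonormal basis of eigenvectors of $H_y$ indexed by the tuples satisfying \eqref{dominant}. For such a tuple $L_i\supset\Z_p^{\lambda_i}$, and the degree of the direct sum is $\sum_{i\ge1}\len(L_i/\Z_p^{\lambda_i})$.

We compute the generating series of these tuples by induction on $l$, for arbitrary $\lambda_0$. Fix $L_1\supset\Z_p^{\lambda_1}$, and put $L_1'=L_1$ and $L_i'=y_i\cdots y_2L_1$. With respect to bases of the lattices $L_i'$, the chain $(y_2,\dots,y_l)$ is integral. So by the induction hypothesis the sum of $t^{\sum_{i\ge2}\len(L_i/L_i')}$ over $L_2,\dots,L_l$ is the product of the factors of $Z_{p,\lambda}(t)$ that come from boxes outside the first row. It remains to prove that
\begin{equation}\label{firstrow}
\sum_{L_1}t^{\sum_{i\ge1}\len(L_i'/\Z_p^{\lambda_i})}
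=\prod_{j=1}^{\lambda_1}\bigl(1-p^{\lambda_1-j}t^{b(1,j)}\bigr)^{-1}.
\end{equation}

After an integral change of bases, $y_i$ is the projection onto the first $\lambda_i$ coordinates for every $i\ge2$. Let $M\subset\Z_p^{\lambda_1}$ be the lattice dual to $L_1$. Then the dual of $L_i'$ is $M\cap\Q_p^{\lambda_i}$. In terms of the standard basis $(\epsilon_j)$, the lattice $M$ has a unique basis of the form
$$
p^{k_j}\epsilon_j+\sum_{i<j}c_{ij}\epsilon_i\qquad(1\le j\le\lambda_1),
$$
with integers $k_j\ge0$ and $0\le c_{ij}<p^{k_i}$. For given $(k_j)$ there are $\prod_jp^{k_j(\lambda_1-j)}$ such lattices. For each of them $\len(L_i'/\Z_p^{\lambda_i})=\sum_{j\le\lambda_i}k_j$, so the exponent in \eqref{firstrow} is $\sum_jk_jb(1,j)$. Summation over $(k_j)$ gives \eqref{firstrow}.
\end{proof}

\subsection{KMS-states on $B_p$}
We write the KMS$_\beta$-condition as $\varphi(ff')=\varphi(f'\sigma_{i\beta}(f))$. By a KMS$_0$-state we mean a $\sigma$-invariant tracial state. For $\beta\ne0$ we use the following facts from \cite[Theorem~5.3.30]{BR}. The KMS$_\beta$-states on a separable unital C$^*$-algebra form a metrizable Choquet simplex, so each is the barycenter of a unique probability measure on the extremal ones. A KMS$_\beta$-state is extremal if and only if it is a factor state.

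For an integral chain $y$ of shape $\lambda$ and $\beta>\beta_\lambda$ put
$$
\rho_y=Z_{p,\lambda}(p^{-\beta})^{-1}e^{-\beta H_y},\qquad
\phi_{\beta,y}(f)=\Tr(\pi_y(f)\rho_y)\quad\text{for } f\in\A_{p,\chi}.
$$
For $\chi=1$ this gives a KMS$_\beta$-state on $B_p$.

\begin{lemma}\label{local}
Let $\chi\in\Theta$, $f\in\A_{p,\chi}$ and $\beta>\beta_\lambda$.
\begin{enumerate}
\item The number $\phi_{\beta,y}(f)$ depends only on the class of $y$ in $Y_p(\lambda)$, and it is a continuous function on $Y_p(\lambda)$. For $r\in\Z_p^*$ we have $\phi_{\beta,ry}(f)=\chi(r)\phi_{\beta,y}(f)$.
\item The functional $\phi_{\beta,y}$ is not identically zero on $\A_{p,\chi}$.
\item If $p$ does not divide the conductor of $\chi$, then
$$
\phi_{\beta,y}(D_{p,\chi})=\prod_{s\in\lambda}\frac{1-w_{p,s}}{1-\chi(p)^{b(s)}w_{p,s}},\quad\text{where } w_{p,s}=p^{a(s)-\beta b(s)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
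(i) The compact group $\GL_n(\Z_p)\times K_p(\lambda)$ acts transitively on the integral chains of shape $\lambda$. An element $k$ of this group normalizes $G_p$, $K_p$ and $U_p(\lambda)$, permutes $\LL_p$ and preserves $N$. By \eqref{conj}, the map $\xi\mapsto\xi(k^{-1}\cdot)$ is a unitary $\HH_y\to\HH_{ky}$ that intertwines $H_y$ and $H_{ky}$. Hence
$$
\phi_{\beta,ky}(f)=\phi_{\beta,y}(f^k),\quad\text{where } f^k(\Lambda,\Lambda')=f(k\Lambda,k\Lambda').
$$
As in the proof of Lemma~\ref{tensor}, $f^k=f$ for $k$ in an open subgroup, which gives continuity. If $k_0=1$, then $f^k=\chi(\det k)f$, which gives the other assertions.

(ii) Put $c(g)=\langle M_{\chi_p}\Pi_y(g)\Omega_p,\Omega_p\rangle$. Since $\Pi_y$ is irreducible, $\Omega_p$ is cyclic, so $c(g_0)\ne0$ for some $g_0$. The relation $\Pi_y(k)M_{\chi_p}=\chi_p(k)M_{\chi_p}\Pi_y(k)$ gives $c(kgk')=\overline{\chi_p(k)}c(g)$ for $k,k'\in K_p$. By \eqref{dot}, the restriction of $\bar c$ to $K_pg_0K_p$ equals $\dot f$ for some $f\in\A_{p,\chi}$. By \eqref{pif},
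$$
\langle\pi_y(f)\Omega_p,\Omega_p\rangle=\int_{K_pg_0K_p}\Delta(g)^{-1/2}|c(g)|^2\,dg>0.
$$
As $\rho_y$ has dense range, $\pi_y(f)\rho_y$ is a nonzero trace class operator. Since $\pi_y(\A_{p,1})$ is ultraweakly dense in $B(\HH_y)$, there is $f'\in\A_{p,1}$ with $\phi_{\beta,y}(f'f)\ne0$, and $f'f\in\A_{p,\chi}$.

(iii) By Proposition~\ref{hook}, the left hand side is $Z_{p,\lambda}(\chi(p)p^{-\beta})/Z_{p,\lambda}(p^{-\beta})$.
\end{proof}

In particular, the state $\phi_{\beta,y}$ on $B_p$ depends only on the flag $x$ of $y$. We also denote it by~$\phi_{\beta,x}$.

\begin{proposition}\label{localKMS}
For $\beta>0$, the map $x\mapsto\phi_{\beta,x}$ is a bijection from $\bigsqcup_{\lambda\colon\beta_\lambda<\beta}X_p(\lambda)$ onto the set of extremal KMS$_\beta$-states on $B_p$.
\end{proposition}

\begin{proof}
The states $\phi_{\beta,x}$ are normal states of pairwise inequivalent irreducible representations. So they are distinct factor states.

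Let $\phi$ be an extremal KMS$_\beta$-state. Its GNS-representation $\pi$ is factorial, and $\pi\circ\sigma_t\cong\pi$ because $\phi$ is $\sigma$-invariant. The corner $B_p=eC^*_r(G_p)e$ is Morita equivalent to the ideal generated by $e$. Hence $\pi$ is the representation on the $K_p$-fixed vectors of a representation $\Pi$ of $C^*_r(G_p)$ that is generated by these vectors. Moreover, $\Pi$ is unique up to equivalence, and its commutant is isomorphic to that of~$\pi$.

Since $\sigma_t$ multiplies $\dot f$ by $|\det|_p^{-it}$, the representation $\pi\circ\sigma_t$ corresponds to $\Pi\otimes|\det|_p^{-it}$. So Proposition~\ref{mackey} applies to $\Pi$, and $\pi$ is a multiple of $\pi_y$ for some integral chain $y$. Then $\phi$ extends to a normal KMS$_\beta$-state on $B(\HH_y)$ for the dynamics $\Ad e^{itH_y}$. The KMS-condition, applied to matrix units in an eigenbasis of $H_y$, shows that its density is proportional to $e^{-\beta H_y}$. By Proposition~\ref{hook} we get $\beta>\beta_\lambda$ and $\phi=\phi_{\beta,y}$.
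\end{proof}

\section{KMS-states}\label{s3}

\subsection{Euler products}
Let $\beta>0$. Call a partition $\lambda$ of $n$ \emph{admissible} if $\beta_\lambda<\beta$, and consider the compact spaces
$$
X_\beta=\prod_p\ \bigsqcup_{\lambda\ \mathrm{admissible}}X_p(\lambda),\qquad
Y_\beta=\prod_p\ \bigsqcup_{\lambda\ \mathrm{admissible}}Y_p(\lambda).
$$
They are nonempty, since $\beta_{(1,\dots,1)}=0$. The group $\rr^*$ acts freely on $Y_\beta$ with quotient $X_\beta$. For $y=(y(p))_p\in Y_\beta$ we denote the shape of $y(p)$ by $\lambda(p)$, and we define a subgroup of $\Theta$ by
\begin{equation}\label{Theta}
\Theta_{\beta,y}=\Bigl\{\chi\in\Theta\Bigm|\sum_p\ \sum_{s\in\lambda(p)\colon\chi(p)^{b(s)}\ne1}p^{a(s)-\beta b(s)}<\infty\Bigr\}.
\end{equation}
Here the primes dividing the conductor of $\chi$ are omitted from the sum. This subgroup depends only on $\beta$ and the shapes $\lambda(p)$.

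\begin{proposition}\label{euler}
For every $y\in Y_\beta$ there is a KMS$_\beta$-state $\varphi_{\beta,y}$ on $A$ such that
\begin{equation}\label{product}
\varphi_{\beta,y}(\otimes_pf_p)=\prod_p\phi_{\beta,y(p)}(f_p)
\end{equation}
for all elementary tensors. We have $\varphi_{\beta,ry}=\varphi_{\beta,y}\circ\alpha_r^{-1}$ for $r\in\rr^*$, and the stabilizer of $\varphi_{\beta,y}$ in $\rr^*$ is the annihilator $\Theta_{\beta,y}^\perp$.
\end{proposition}

\begin{proof}
We first consider convergence. For $0<w<1$ and $|\zeta|=1$ we have
\begin{equation}\label{estimate}
\Bigl|1-\frac{1-w}{1-\zeta w}\Bigr|\le\frac{|1-\zeta|\,w}{1-w},\qquad
\Bigl|\frac{1-w}{1-\zeta w}\Bigr|^{-2}=1+\frac{|1-\zeta|^2w}{(1-w)^2}.
\end{equation}
There are finitely many admissible partitions, so $w_{p,s}\le p^{-\kappa}$ for some $\kappa>0$ independent of $p$ and $s$. For a fixed $\chi$ the numbers $\chi(p)^{b(s)}$ lie in a finite set. So by Lemma~\ref{local}(iii), the product of the nonzero numbers $\phi_{\beta,y(p)}(D_{p,\chi})$ converges absolutely to a nonzero limit if $\chi\in\Theta_{\beta,y}$, and tends to zero otherwise. In either case the right hand side of \eqref{product} exists as a limit over finite sets of primes.

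Represent each $y(p)$ by an integral chain. Apply Section~\ref{induced} to the group $\bar P$, the restricted product $U$ of the groups $U_p(\lambda(p))$, and the character $\prod_p\psi_{y(p)}$. We obtain a representation $\pi_y$ of~$A$. The orbits and the volumes in \eqref{space} factor over the primes. Hence the space of $\pi_y$ is $\bigotimes_p(\HH_{y(p)},\Omega_p)$, and $\pi_y(\otimes_pf_p)=\otimes_p\pi_{y(p)}(f_p)$. Note that $D_{p,\chi}$ fixes $\Omega_p$.

For a finite set $F$ of primes consider the subspace $\HH_F=\bigotimes_{p\in F}\HH_{y(p)}\otimes\bigotimes_{p\notin F}\Omega_p$. Let $\varphi^F$ be the state on $A$ given by the density $\otimes_{p\in F}\rho_{y(p)}$ supported on $\HH_F$. The subspace $\HH_F$ is invariant under $A_F$, and it is irreducible already under $\bigotimes_{p\in F}B_p$. So $\varphi^F|_{A_F}$ is the Gibbs state of an irreducible representation, and hence an extremal KMS$_\beta$-state on $A_F$. On elementary tensors in $\A_F$ it is given by $\prod_{p\in F}\phi_{\beta,y(p)}(f_p)$.

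It follows that the states $\varphi^F$ converge weakly$^*$, as $F$ increases, to a state $\varphi_{\beta,y}$ satisfying \eqref{product}. Any two elements of $\A$ lie in $\A_F$ for all large $F$, so the KMS-condition holds for the limit.

The formula for $\varphi_{\beta,ry}$ follows from Lemma~\ref{local}(i). By the first paragraph and Lemma~\ref{local}(ii), the restriction of $\varphi_{\beta,y}$ to $\A_\chi$ is nonzero exactly when $\chi\in\Theta_{\beta,y}$. This determines the stabilizer.
\end{proof}

\subsection{Classification of KMS-states on $A$}
We need two standard lemmas.

\begin{lemma}\label{onB}
For $\beta>0$, the extremal KMS$_\beta$-states on $B$ are the pairwise distinct states $\phi_{\beta,x}=\otimes_p\phi_{\beta,x(p)}$, $x\in X_\beta$.
\end{lemma}

\begin{proof}
A tensor product of factor KMS$_\beta$-states is again such a state. Conversely, let $\phi$ be a factor KMS$_\beta$-state with GNS-representation $\pi$. The center of $\pi(B_p)''$ is central in $\pi(B)''$, so $\phi|_{B_p}$ is extremal. For positive $f'\in\bigotimes_{q\ne p}B_q$, the functional $f\mapsto\phi(ff')$ on $B_p$ is positive, satisfies the KMS-condition and is dominated by $\|f'\|\phi$. Hence it equals $\phi(f')\phi|_{B_p}$. Thus $\phi$ is a product state, and Proposition~\ref{localKMS} applies.
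\end{proof}

Denote by $E=\int_{\rr^*}\alpha_r\,dr$ the conditional expectation of $A$ onto $B$.

\begin{lemma}\label{orbit}
Let $\beta>0$, and let $\varphi$ be an extremal KMS$_\beta$-state on $A$ or on $A_F$.
\begin{enumerate}
\item If $\varphi'$ is a KMS$_\beta$-state on the same algebra and $\varphi'\circ E=\varphi\circ E$, then $\varphi'=\int\varphi\circ\alpha_r\,d\nu(r)$ for a probability measure $\nu$ on $\rr^*$.
\item The state $\varphi\circ E$ is extremal among the $\alpha$-invariant KMS$_\beta$-states.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $O$ of $\varphi$ is a compact set of extremal states, and the measure representing $\varphi\circ E$ is the unique invariant probability measure $\mu$ on $O$. If $\mu'$ represents $\varphi'$, then the average of $\mu'$ over $\rr^*$ represents $\varphi'\circ E$, so it equals $\mu$. Hence $\mu'(O)=1$, which gives~(i). If $\varphi\circ E$ is a proper convex combination of two invariant KMS$_\beta$-states, then their representing measures are invariant and carried by $O$. So both equal $\mu$, which gives~(ii).
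\end{proof}

We come to the main result. The symmetric group $S_n$ acts on $\T^n$ by permuting the coordinates.

\begin{theorem}\label{main}
For every $n\ge1$ the KMS$_\beta$-states on $A=C^*_r(P,P_0)$ are as follows.
\begin{enumerate}
\item For $\beta<0$ there are none.
\item The tracial states correspond bijectively to the probability measures on $\prod_p\T^n/S_n$. The KMS$_0$-states correspond to the measures that are invariant under scalar multiplication by $\prod_p\T$.
\item For $\beta>0$ the extremal KMS$_\beta$-states are exactly the states $\varphi_{\beta,y}$, $y\in Y_\beta$, given by \eqref{product}. We have $\varphi_{\beta,y}=\varphi_{\beta,y'}$ if and only if $y'=ry$ for some $r\in\rr^*$ that annihilates the group $\Theta_{\beta,y}$ of \eqref{Theta}.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (iii). Restriction to $B$ is an injective continuous affine map from the $\alpha$-invariant KMS$_\beta$-states on $A$ to the KMS$_\beta$-states on $B$. If $y\in Y_\beta$ lies over $x\in X_\beta$, it maps $\varphi_{\beta,y}\circ E$ to $\phi_{\beta,x}$. By Lemma~\ref{onB} and the Krein-Milman theorem it is therefore bijective.

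Let $\varphi$ be an extremal KMS$_\beta$-state on $A$. By Lemma~\ref{orbit}(ii) and the preceding paragraph, $\varphi|_B$ is extremal, so $\varphi|_B=\phi_{\beta,x}$ for some $x\in X_\beta$. Choose $y$ over $x$, and consider the states $\varphi^F$ from the proof of Proposition~\ref{euler}. The states $\varphi$ and $\varphi^F$ agree on the fixed point algebra of $A_F$, and $\varphi^F|_{A_F}$ is extremal. By Lemma~\ref{orbit}(i) there are probability measures $\nu_F$ on $\rr^*$ such that
$$
\varphi(f)=\varphi^F(f)\int\overline{\chi}\,d\nu_F\quad\text{for } f\in\A_F\cap\A_\chi.
$$
Let $\nu$ be a weak$^*$ cluster point of the net $(\nu_F)_F$. Since $\varphi^F\to\varphi_{\beta,y}$, we get $\varphi(f)=\varphi_{\beta,y}(f)\int\overline\chi\,d\nu$ for all $\chi$ and all $f\in\A_\chi$. In other words,
$$
\varphi=\int\varphi_{\beta,y}\circ\alpha_r\,d\nu(r).
$$
As $\varphi$ is extremal, $\varphi=\varphi_{\beta,ry}$ for some $r$.

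Conversely, let $y\in Y_\beta$ lie over $x$. The KMS$_\beta$-states that restrict to $\phi_{\beta,x}$ form a nonempty closed face. This face has an extreme point, which by the above is $\varphi_{\beta,ry}$ for some $r$. Then $\varphi_{\beta,y}=\varphi_{\beta,ry}\circ\alpha_r$ is extremal as well.

If $\varphi_{\beta,y}=\varphi_{\beta,y'}$, then $y$ and $y'$ lie over the same point of $X_\beta$ by Lemma~\ref{onB}. So $y'=ry$ for some $r$, and Proposition~\ref{euler} completes the proof of (iii).

\smallskip

For (i) and (ii) we use the Fourier transform on the translation subgroup, as in \cite[Section~3.1]{LLN}. Put $\GL_n^+(\af)=\{g\in\GL_n(\af)\mid\det g\in\Q_+^*\}$. Then
$$
A=p_0\bigl(C_0(\Mat_n(\af))\rtimes_r\GL_n^+(\af)\bigr)p_0,\qquad
p_0=\mathbf 1_{\Mat_n(\rr)}\int_{\SL_n(\rr)}\delta_g\,dg,
$$
where the group acts by left multiplication and $\delta_g$ are the canonical unitary multipliers. The elements of $\A$ become locally constant compactly supported functions $f(g,m)$. For a positive integer $j$, viewed as a scalar matrix, $u_j=\delta_jp_0$ is an isometry in $A$ with $\sigma_t(u_j)=j^{int}u_j$. So a KMS$_\beta$-state satisfies $1\ge\varphi(u_ju_j^*)=j^{-n\beta}$. This proves (i), by the argument of \cite[Remark~4.7(ii)]{LLN}.

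Let $C=C^*_r(\GL_n^+(\Q),\SL_n(\Z))$, viewed as a corner of $C^*_r(\GL_n^+(\af))$. Evaluation at $m=0$ is a homomorphism $\Phi\colon A\to C$. It has the unital completely positive right inverse $\Psi(c)=p_0cp_0$. Let $f\in\A$. If $j$ is sufficiently divisible, then $f(g,jm)=f(g,0)$ for all $g$ and all $m\in\Mat_n(\rr)$, and so $u_j^*fu_j=\Psi(\Phi(f))$. A tracial state $\tau$ vanishes on $1-u_ju_j^*$, whence
$$
\tau(f)=\tau(fu_ju_j^*)=\tau(u_j^*fu_j)=\tau(\Psi(\Phi(f))).
$$
Thus every tracial state is the composition of $\Phi$ with a unique state on $C$.

By the elementary divisor theorem, $C=\bigotimes_pC^*_r(\GL_n(\Q_p),\GL_n(\Z_p))$. The Satake transform identifies each factor with $C(\T^n/S_n)$, see \cite[Theorem~4.1]{Ply}. In particular $C$ is commutative, which gives the first part of (ii). The Satake transform of the double coset of $g$ is a homogeneous Laurent polynomial of degree $\ord_p\det g$, so the dynamics on $C$ comes from the flow $(z_p)_p\mapsto(p^{it}z_p)_p$. The numbers $\log p$ are rationally independent, so the elements $(p^{it})_p$ are dense in $\prod_p\T$. This gives the second part.
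\end{proof}

\section{Types and phase transitions}\label{s4}

\subsection{The types of the extremal states}
For a partition $\lambda$ put $d(\lambda)=\max_{i\ge1}(\lambda_i-\lambda_{i+1})$, where $\lambda_i=0$ for $i>l$. For a box $s=(i,j)$ we have $\lambda_{i+b(s)}<j$, so
$$
a(s)+1\le\lambda_i-\lambda_{i+b(s)}\le b(s)\,d(\lambda).
$$
A row in which the maximum $d(\lambda)$ is attained contains a box with $b(s)=1$ and $a(s)=d(\lambda)-1$. Hence $d(\lambda)-1\le\beta_\lambda<d(\lambda)$. For a given $\beta>0$, an admissible partition is therefore of one of two kinds.
\begin{itemize}
\item It has $d(\lambda)<\beta$. Then $a(s)-\beta b(s)<-1$ for all $s$.
\item It has $d(\lambda)=\lceil\beta\rceil$. Then there is a box with $b(s)=1$ and $a(s)=\lceil\beta\rceil-1$, and for this box $w_{p,s}\ge1/p$. In this case we call $\lambda$ \emph{critical}.
\end{itemize}

\begin{proposition}\label{types}
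Let $\beta>0$ and $y\in Y_\beta$. The state $\varphi_{\beta,y}$ has type {\rm I}$_\infty$ if $\sum_p\sum_{s\in\lambda(p)}w_{p,s}<\infty$, and type {\rm III} otherwise. If $\lambda(p)$ is critical for all but finitely many $p$, it has type {\rm III}$_1$.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_{\beta,y}$. If the series converges, then $\prod_pZ_{p,\lambda(p)}(p^{-\beta})<\infty$, and $\varphi$ is the Gibbs state of the infinite dimensional irreducible representation $\pi_y$. So it has type I$_\infty$.

In general, let $M$ be the factor generated by $A$ in the GNS-representation. We keep the notation $\varphi$ and $\sigma$ for the normal extensions to $M$. Then $\varphi$ is faithful, and its modular group is $\sigma_{-\beta t}$. The weak closure $M_0$ of $B$ is the infinite tensor product $\bigotimes_p(B(\HH_{y(p)}),\rho_{y(p)})$. Being $\sigma$-invariant, it is the range of a faithful normal conditional expectation.

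Suppose that $M$ is semifinite. Then $M_0$ is semifinite by Tomiyama's theorem~\cite{Tom}, so its modular automorphisms are inner. By \cite[Section~1.3]{Con} this means that $\sum_p(1-|\Tr\rho_{y(p)}^{1+it}|)<\infty$ for all $t\in\R$. By Proposition~\ref{hook} and \eqref{estimate} we get
$$
\sum_p\sum_{s\in\lambda(p)}w_{p,s}\bigl(1-\cos(t\beta b(s)\log p)\bigr)<\infty\quad\text{for all } t\in\R.
$$
This sum is bounded on some set of finite positive measure. Integrating over that set and using the Riemann-Lebesgue lemma, we obtain $\sum_{p,s}w_{p,s}<\infty$. This proves the first assertion.

\smallskip

Assume now that almost all $\lambda(p)$ are critical, and put $d=\lceil\beta\rceil$. Fix $\gamma>1$, $0<\varepsilon<\gamma-1$ and a nonzero $\sigma$-invariant projection $e\in M$. We shall find a nonzero element of $eMe$ whose $\sigma$-spectrum is within $\log(1+\varepsilon)$ of $\log\gamma$. This shows that the Connes spectrum of the modular group is $\R$, so that $M$ has type III$_1$ by~\cite{Con}.

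Write $\|v\|_\varphi=\varphi(v^*v)^{1/2}$. Given $\delta>0$, choose $F$ and $f\in\A_F$ with $\|e-f\|_\varphi<\delta$, such that $\lambda(p)$ is critical for $p\notin F$. Let $m$ be a common multiple of the conductors of the characters that occur in $f$. There are distinct primes $p_1,q_1,p_2,q_2,\dots$ outside $F$, all congruent to $1$ modulo $m$, such that
$$
\frac{\gamma}{1+\varepsilon}<\frac{q_j}{p_j}<\gamma(1+\varepsilon),\qquad\sum_j\frac1{p_j}=\infty.
$$
Indeed, by the prime number theorem in progressions, for $T=\gamma^{2k}$ with $k$ large the primes of this class in $(T,(1+\varepsilon)T]$ can be matched injectively with those in $(\gamma T,(1+\varepsilon)\gamma T]$, and the sum of their reciprocals is at least a positive constant times $1/k$.

By Proposition~\ref{hook} there are subspaces $V_j\subset\HH_{y(p_j)}$ and $V_j'\subset\HH_{y(q_j)}$ of dimension $p_j^{d-1}$ that consist of vectors of energy $\log p_j$ and $\log q_j$, respectively. Let $v_j\in B(\HH_{y(p_j)}\otimes\HH_{y(q_j)})\subset M_0$ be a partial isometry from $V_j\otimes\Omega_{q_j}$ onto $\Omega_{p_j}\otimes V_j'$. Then $\sigma_t(v_j)=(q_j/p_j)^{it}v_j$, and $e_j=v_j^*v_j+v_jv_j^*$ is a projection. The local partition functions are bounded in $p$, and $p_j^{d-1-\beta}\ge1/p_j$, so $\sum_j\varphi(e_j)=\infty$. Put
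$$
v=\sum_{j\le J}v_j\prod_{i<j}(1-e_i),
$$
with $J$ so large that $\varphi(v^*v+vv^*)=1-\prod_{j\le J}(1-\varphi(e_j))\ge1/2$.

The summands of $v$ have mutually orthogonal initial projections and mutually orthogonal final projections. So $\|v\|\le1$ and $\|\sigma_{\pm i\beta/2}(v)\|\le\gamma^\beta$, and therefore $\|v'v\|_\varphi\le\gamma^\beta\|v'\|_\varphi$ for all $v'\in M$. Since $q_j>p_j$, the KMS-condition gives $\varphi(vv^*)\le\varphi(v^*v)$, so $\|v\|_\varphi\ge1/2$.

At the primes $p_j$ and $q_j$ we have $D_{p,\chi}=1$ whenever the conductor of $\chi$ divides $m$. Hence $v$ commutes with $f$, and $\|vf\|_\varphi=\|v\|_\varphi\|f\|_\varphi$ by \eqref{product}. It follows that $\|ev-ve\|_\varphi\le(1+\gamma^\beta)\delta$. As $e$ is $\sigma$-invariant,
$$
\|eve\|_\varphi\ge\|ve\|_\varphi-\|ev-ve\|_\varphi\ge\tfrac12(\|e\|_\varphi-\delta)-(2+\gamma^\beta)\delta.
$$
For small $\delta$ this is positive, and $eve$ is the required element.
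\end{proof}

\subsection{The phase diagram}
The supply of local states changes at each of the numbers $\beta_\lambda$. The behaviour of the symmetry group, on the other hand, depends only on $\lceil\beta\rceil$.

\begin{corollary}\label{phases}
Let $\mathcal S_\beta$ be the simplex of KMS$_\beta$-states on $A$.
\begin{enumerate}
\item If $0<\beta\le1$, then $\mathcal S_\beta$ is isomorphic to the simplex of probability measures on $X_\beta$. All its points are $\rr^*$-invariant, and the extremal ones have type {\rm III}$_1$.
\item If $\beta>n$, or if $n\ge3$ and $n-2<\beta\le n-1$, then $\mathcal S_\beta$ is isomorphic to the simplex of probability measures on $Y_\beta$. The extremal states have type {\rm I}$_\infty$, and $\rr^*$ acts freely on them.
\item For all other $\beta>0$, every closed subgroup of $\rr^*$ is the stabilizer of an extremal state, and the set of extremal states is not closed.
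\end{enumerate}
\end{corollary}

\begin{proof}
If almost all $\lambda(p)$ are critical, then $\Theta_{\beta,y}$ is trivial, because $\sum_{\chi(p)\ne1}1/p=\infty$ for $\chi\ne1$ by Dirichlet's theorem. In that case $\varphi_{\beta,y}=\phi_{\beta,x}\circ E$.

(i) Every admissible partition is critical. So the extremal states are the states $\phi_{\beta,x}\circ E$, which depend continuously and injectively on $x\in X_\beta$ by Lemmas~\ref{local}(i) and~\ref{onB}. A Choquet simplex with compact extreme boundary is the simplex of probability measures on that boundary. The type is given by Proposition~\ref{types}.

(ii) No partition of $n$ has $d(\lambda)>n$. For $n\ge3$ none has $d(\lambda)=n-1$, since this would force $\lambda=(n)$ or $\lambda=(n-1,1)$, for which $d(\lambda)$ equals $n$ and $n-2$. So no partition is critical, and $\sum_{p,s}w_{p,s}$ converges uniformly on $Y_\beta$. Then $\Theta_{\beta,y}=\Theta$, and \eqref{product} converges uniformly in $y$. Thus $y\mapsto\varphi_{\beta,y}$ is injective and continuous, and we conclude as in (i).

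(iii) Here $d=\lceil\beta\rceil\ge2$, and either $d=n$ or $d\le n-2$. Let $\lambda=(n)$ in the first case and $\lambda=(d+1,1,\dots,1)$ in the second. Then $d(\lambda)=d$ and $\beta_\lambda=d-1$, so $\lambda$ is critical. The partition $(1,\dots,1)$ is admissible but not critical.

Let $\Gamma\subset\rr^*$ be a closed subgroup, with image $\Gamma_k$ in $(\Z/k!\Z)^*$. By Dirichlet's theorem there are disjoint finite sets $R_k$ of primes with residues modulo $k!$ in $\Gamma_k$, such that the reciprocals of the primes of $R_k$ in each class of $\Gamma_k$ add up to at least $1$. Choose $y$ of shape $\lambda$ on $R=\bigcup_kR_k$ and of shape $(1,\dots,1)$ elsewhere. If $\chi\in\Gamma^\perp$, then $\chi(p)=1$ for almost all $p\in R$, so the series in \eqref{Theta} converges. If $\chi\notin\Gamma^\perp$, then every $R_k$ with $k$ large contributes at least $1$ to it. So the stabilizer of $\varphi_{\beta,y}$ is $\Gamma$.

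Finally, let $x\in X_\beta$ have shape $(1,\dots,1)$ at every prime. Then $\phi_{\beta,x}\circ E$ is the average of a free orbit, so it is not extremal. But it is the limit of the extremal states $\phi_{\beta,x^F}\circ E$, where $x^F$ agrees with $x$ on the finite set $F$ and has shape $\lambda$ outside $F$.
\end{proof}

We can now locate the regular states. The algebra $C(\GL_n(\Z_p)\backslash\Mat_n(\Z_p))\subset B_p$ acts on $\HH_{y(p)}$ through the spectral measure of the translation subgroup. By the proof of Proposition~\ref{mackey}, this measure is carried by matrices whose rank is the first part of $\lambda(p)$. Hence
$$
\varphi_{\beta,y}\text{ is regular at }p\iff\lambda(p)=(n).
$$
Now $\beta_{(n)}=n-1$, $d((n))=n$, and $X_p((n))$ is a point. So there are no KMS$_\beta$-states regular at every prime for $\beta\le n-1$, there is exactly one for $n-1<\beta\le n$, and for $\beta>n$ the extremal ones form one free orbit. For $n=1$ this is the theorem of \cite{BC}, and for $n=2$ it is \cite[Theorem~4.6]{LLN}.

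For $n=2$ there is one more partition, $(1,1)$, whose flags are the lines in $\Q_p^2$. The two partition functions are
$$
Z_{p,(2)}(t)=(1-t)^{-1}(1-pt)^{-1},\qquad Z_{p,(1,1)}(t)=(1-t)^{-1}(1-t^2)^{-1},
$$
and Theorem~\ref{main}, Proposition~\ref{types} and Corollary~\ref{phases} specialize as follows.

\begin{corollary}\label{two}
Consider the finite part of the Connes-Marcolli system, that is, let $n=2$.
\begin{enumerate}
\item For $0<\beta\le1$ the KMS$_\beta$-states correspond to the probability measures on $\prod_p\mathbb P^1(\Q_p)$. They are not regular at any prime, and the extremal ones have type {\rm III}$_1$.
\item For $\beta>1$ the $\rr^*$-orbits of extremal KMS$_\beta$-states are parametrized by a set $R$ of primes together with a line in $\Q_p^2$ for each $p\notin R$. The states in such an orbit are regular exactly at the primes in $R$, and their stabilizer is the annihilator of
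$$
\Bigl\{\chi\in\Theta\Bigm|\sum_{p\in R\colon\chi(p)\ne1}p^{1-\beta}<\infty\Bigr\}.
$$
If $\sum_{p\in R}p^{1-\beta}=\infty$, they have type {\rm III}. Otherwise, and in particular for $\beta>2$, the orbit is free and consists of Gibbs states with partition function
$$
\zeta(\beta)\prod_{p\in R}(1-p^{1-\beta})^{-1}\prod_{p\notin R}(1-p^{-2\beta})^{-1}.
$$
\end{enumerate}
In particular, the conjecture of \cite[Remark~4.7(ii)]{LLN} fails for every $\beta>0$, $\beta\ne1$.
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item The nonregular states for $n=2$ are already detected by the Hecke operator $v_p$ of \cite{LLN}. Its matrix entry at $(\Lambda,\Lambda')$ is $p^{-1}$ if $\Lambda'\subset\Lambda$ has index $p$, and zero otherwise. For an integral chain of shape $(1,1)$, the solutions of \eqref{dominant} are $(p^{-i}\Z_p,p^{-j}\Z_p)$ with $0\le i\le j$, and their stabilizers have volume $p^{-i-3j}$. In the corresponding orthonormal basis,
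$$
\pi_y(v_p)\xi_{i,j}=\sqrt p\,(\xi_{i+1,j}+\xi_{i,j+1}),\qquad\text{where }\xi_{j+1,j}=0.
$$
This is the recursion familiar from Shintani's formula for Whittaker functions~\cite{Shi}. It gives $\phi_{\beta,y}(v_p^*v_p)=p+p^{1-\beta}$, whereas the regular state gives $p+1$. It was observed in \cite[Remark~4.7(ii)]{LLN} that the subalgebra generated by the classical Hecke operators has additional KMS-states, while uniqueness was expected on $B_p$ itself.

\item For $n\ge3$ the partition $(2,1,\dots,1)$ has $\beta_\lambda=1/(n-1)$, so new extremal states appear at a nonintegral inverse temperature. For $n=3$ the transitions at positive $\beta$ occur at $1/2$, $1$, $2$ and $3$. The symmetry is completely broken for $1<\beta\le2$ and for $\beta>3$, while invariant extremal states exist for $0<\beta\le1$ and again for $2<\beta\le3$.

\item Proposition~\ref{types} does not determine the subtype of the type III states for which critical and noncritical shapes both occur at infinitely many primes.
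\end{enumerate}
\end{remark}

\end{document}
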